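\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}

\title[Best constants in weighted bounds]{Best constants in weighted $L^p$ bounds\\ for stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60G44. Secondary: 60G42.}
\keywords{martingale, stochastic integral, $A_p$ weight, Bellman function, best constant}

\begin{document}

\begin{abstract}
Let $Y$ be the integral of a $[-1,1]$-valued predictable process against a continuous martingale $X$, and let $[W]_{A_p}\le c$. For $p\ge4$ and every $c>1$ we show that the best constants in the $L^p(W)$ bounds for $Y$ and for its maximal function are $C$ and $C+1$, where $C>p-1$ solves
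$$(C+1)^p/C^{p-1}=c\,p^p/(p-1)^{p-1}.$$
The same holds for every $p>2$ when $c$ is close to $1$. The formula for $Y$ is false at $p=2$. For all $1<p<\infty$ we determine, within a factor of $3$, the best constant in front of $[W]_{A_p}^{\max\{1,1/(p-1)\}}$. The proofs use explicit Burkholder functions.
\end{abstract}

\maketitle

\section{Introduction}

We work on a probability space with a filtration $(\F_t)_{t\ge0}$ satisfying the usual conditions. Unless stated otherwise, every martingale of this filtration is assumed to be continuous, as in the Brownian case. Throughout, $X$ is a real uniformly integrable martingale, $H$ is predictable with $|H|\le 1$, and
$$Y_t=H_0X_0+\int_{0+}^tH_s\,dX_s,\qquad |Y|^*=\sup_{t\ge0}|Y_t|.$$
For $1<p<\infty$ put $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. Burkholder \cite{Bu1,Bu2} proved that the best constant in $\|Y\|_{L^p}\le M\|X\|_{L^p}$ is $M=p^*-1$. We ask what this constant becomes in the presence of a weight.

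A weight is a positive integrable $\F_\infty$-measurable variable $W$. Put $V=W^{-1/(p-1)}$, $W_t=\E(W|\F_t)$ and $V_t=\E(V|\F_t)$. The $A_p$ characteristic of Izumisawa and Kazamaki \cite{IK} is
$$[W]_{A_p}=\sup_{t\ge0}\|W_tV_t^{p-1}\|_\infty .$$
We write $\|X\|_{L^p(W)}=(\E|X_\infty|^pW)^{1/p}$. Using $\sup_t\|X_t\|_{L^p(W)}$ instead changes none of the constants below (Remark~\ref{sup}). Ba\~nuelos, Brzozowski and Os\k{e}kowski \cite{BBO} constructed a Burkholder function which gives
\begin{equation}\label{L2}
\|Y\|_{L^2(W)}\le c_2[W]_{A_2}\|X\|_{L^2(W)}
\end{equation}
with $c_2=1109$. By extrapolation they deduced
\begin{equation}\label{old}
\|\,|Y|^*\|_{L^p(W)}\le C_p[W]_{A_p}^{\max\{1,1/(p-1)\}}\|X\|_{L^p(W)},\qquad 1<p<\infty .
\end{equation}
The linear bound \eqref{L2} goes back to Wittwer \cite{Wi} in the dyadic case, and was extended to general filtrations in \cite{TTV,DP1}. Sparse domination yields \eqref{old} also in the presence of jumps: see Lacey \cite{La}, Domelevo and Petermichl \cite{DP2}, Domelevo, Petermichl and \v Skreb \cite{DPS}, and the recent paper \cite{CZZ}. The smallest explicit constant we know of is $C_2=64$, from \cite{DP2}. In all these works it is the exponent of the characteristic that is optimal, not the constant. For Doob's maximal operator the exact weighted norm is known \cite{O1,O2}, but we know of no such result for stochastic integrals.

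To state ours, let
$$\gamma_p=\frac{(p^*)^{p^*}}{(p^*-1)^{p^*-1}}.$$
For $p\ge2$ and $c>1$, let $C=C(p,c)$ be the unique number greater than $p-1$ such that
\begin{equation}\label{defC}
\frac{(C+1)^p}{C^{p-1}}=\gamma_p\,c .
\end{equation}
For $1<p<2$ put $C(p,c)=C(p',c^{1/(p-1)})$. A constant is called best possible if no smaller one works for all $X$, $H$, $W$ in question. Our examples live on the Brownian filtration.

\begin{theorem}\label{main}
Let $p\ge4$, $c>1$ and $C=C(p,c)$. If $[W]_{A_p}\le c$, then
\begin{align}
\|Y\|_{L^p(W)}&\le C\,\|X\|_{L^p(W)},\label{nonmax}\\
\|\,|Y|^*\|_{L^p(W)}&\le (C+1)\|X\|_{L^p(W)},\label{max}
\end{align}
and both constants are best possible. For each $2<p<4$ there is $c_0(p)>1$ such that the same assertions hold for $1<c\le c_0(p)$.
\end{theorem}

As $c\downarrow1$ we have $C=p-1+\sqrt{2p(p-1)(c-1)}+O(c-1)$, which makes precise the square-root continuity studied in \cite{Pa}. At the other end, \eqref{defC} gives $C+1\le\gamma_pc$ and $C/c\to\gamma_p$ as $c\to\infty$. Together with duality (Remark~\ref{dual}), this has the following consequence.

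\begin{corollary}
For $p\ge4$ the best constant in \eqref{old} is $C_p=p^p/(p-1)^{p-1}$. The bound \eqref{nonmax} holds and is sharp also for $1<p\le4/3$ and all $c>1$, and for $4/3<p<2$ when $c$ is close enough to $1$.
\end{corollary}

The next result covers all exponents and all characteristics.

\begin{theorem}\label{allp}
For $1<p<\infty$ we have
\begin{equation}\label{three}
\Big\|\sup_{t\ge0}(|X_t|+|Y_t|)\Big\|_{L^p(W)}\le3\gamma_p[W]_{A_p}^{\max\{1,1/(p-1)\}}\|X\|_{L^p(W)} .
\end{equation}
With $4\gamma_p$ in place of $3\gamma_p$, this holds for arbitrary filtrations and c\`adl\`ag martingales. The best constant in \eqref{old} lies in $[\gamma_p,3\gamma_p]$, and the best constant in \eqref{L2} lies in $[4,8]$.
\end{theorem}

It is natural to expect that \eqref{nonmax} is true for every $p$. It is not.

\begin{theorem}\label{fail}
Let $p\ge2$, $c>1$ and $C=C(p,c)$. The constants in \eqref{nonmax} and \eqref{max} cannot be replaced by smaller ones. If
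\begin{equation}\label{cond}
p(C-p+1)^2>(p-1)\big((p-1)C-1\big)(C-1),
\end{equation}
then \eqref{nonmax} is false. This happens for $p=2$ and every $c>1$, and for $2<p<(3+\sqrt5)/2$ and all large $c$.
\end{theorem}

Thus some restriction on $p$ in Theorem~\ref{main} is necessary, although we do not claim that $4$ is the true threshold. Outside the ranges listed above, and in particular at $p=2$, the exact constants remain open.

Section 2 reduces the weighted estimates to the existence of a function of two variables, neither of which represents the weight. Section 3 provides such functions and proves all the upper bounds. The lower bounds are in Section 4. From now on we write $n=p-1$.

\section{Burkholder's method}

If $[W]_{A_p}\le c$, then the martingale $(W_t,V_t)$ stays in
$$\mathcal D_c=\{(w,v)\in(0,\infty)^2:1\le wv^n\le c\}$$
and ends on the curve $wv^n=1$. Following Burkholder's treatment of maximal inequalities \cite{Bu4}, we add a variable $z$ for a running maximum, and look for a function of the form
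\begin{equation}\label{defB}
B(x,y,z,w,v)=Az^pw-\Lambda(x,y,z)^pv^{-n},\qquad \Lambda(x,y,z)=z\lambda\Big(\frac{|x|}z,\frac{|y|}z\Big),
\end{equation}
where $A>0$. Expressions of this shape are familiar from Bellman function proofs of weighted bounds for Doob's operator (cf.\ \cite{O1,O2}). We take
\begin{equation}\label{form}
\lambda(x,y)=\alpha_0+\alpha_1x+\alpha_2y+(\rho-x-y)\varphi(x-y)
\end{equation}
on a domain $D=\{(x,y)\in[0,\infty)^2:N(x,y)\le1\}$. Here $\rho>0$, and $N$ is a norm with $N(x,y)\ge\max\{y,(x+y)/\rho\}$ for $x,y\ge0$. For linear $\varphi$ the function \eqref{form} is built from $x^2-y^2$, the basic piece of Burkholder's weak-type function \cite{Bu3}. Put
$$\lambda^\flat=\lambda-x\lambda_x-y\lambda_y,$$
and note that $\lambda^\flat=\alpha_0+\rho\varphi(x-y)$ on the line $x+y=\rho$. For a given function $G$, consider the following requirements.
\begin{itemize}
\item[1$^\circ$] (Initial condition) $\lambda^p\ge cA$ if $N(x,y)=1$ and $y\le x$.
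\item[2$^\circ$] (Majorization) $\lambda>0$ and $\lambda^p\le A-G$ on $D$.
\item[3$^\circ$] (Convexity) $\varphi$ is convex, nonincreasing and Lipschitz on $[-\rho,\rho]$, with $\varphi(-\rho)\le\alpha_1$ and $\varphi(\rho)\le\alpha_2$.
\item[4$^\circ$] (Boundary condition) $\lambda^n\lambda^\flat\ge cA$ if $N(x,y)=1$.
\end{itemize}

\begin{lemma}\label{method}
Suppose that 1$^\circ$--4$^\circ$ hold, $[W]_{A_p}\le c$ and $\vartheta,M>0$.
\begin{itemize}
\item[(a)] If $G=\vartheta(1-M^px^p)$, then $\|\sup_tN(|X_t|,|Y_t|)\|_{L^p(W)}\le M\|X\|_{L^p(W)}$.
\item[(b)] If $G=\vartheta(y^p-M^px^p)$, then $\|Y\|_{L^p(W)}\le M\|X\|_{L^p(W)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph of $\varphi$ lies above its tangent lines, so 3$^\circ$ gives
\begin{equation}\label{axes}
\begin{split}
\lambda_x(0,y)&=\alpha_1-\varphi(-y)+(\rho-y)\varphi'(-y)\ge\alpha_1-\varphi(-\rho)\ge0,\\
\lambda_y(x,0)&=\alpha_2-\varphi(x)-(\rho-x)\varphi'(x)\ge\alpha_2-\varphi(\rho)\ge0,
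\end{split}
\end{equation}
for either one-sided derivative $\varphi'$. Fix $z_0>0$ and let
$$Z_t=z_0\vee\sup_{s\le t}N(|X_s|,|Y_s|),\qquad S=\Lambda(X,Y,Z).$$
Then $S=\alpha_0Z+\alpha_1|X|+\alpha_2|Y|+h\varphi(U)$, where $h=\rho Z-|X|-|Y|\ge0$ and $U=(|X|-|Y|)/Z$. By the It\^o--Tanaka formula \cite[Ch.~VI]{RY}, we have $d\varphi(U)=\varphi'(U)\,dU+dJ$ with $J$ nondecreasing. The product rule now yields
$$dS=\lambda_x\,d|X|+\lambda_y\,d|Y|+\lambda^\flat\,dZ+h\,dJ-\frac{\varphi'(U)}Z\,d\big(\langle X\rangle-\langle Y\rangle\big),$$
with $\lambda_x,\lambda_y,\lambda^\flat$ evaluated at $(|X|/Z,|Y|/Z)$. The last two terms are nonnegative. By \eqref{axes}, so are the local time parts of the first two.

The function $(s,v)\mapsto s^pv^{-n}$ is convex, and increasing in $s$. Hence, up to a local martingale,
$$d(S_t^pV_t^{-n})\ge pS_t^nV_t^{-n}\lambda^\flat\,dZ_t\ge pcAZ_t^nV_t^{-n}\,dZ_t\ge AW_t\,d(Z_t^p).$$
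Here we used 4$^\circ$ and the fact that $Z$ grows only when $N(|X|,|Y|)=Z$. Thus $B_t=B(X_t,Y_t,Z_t,W_t,V_t)$ is a local supermartingale. Moreover $B_0\le Az_0^pW_0$: this is obvious if $Z_0=z_0$, and follows from 1$^\circ$ otherwise.

Take stopping times $\tau\uparrow\infty$ such that the stopped processes are bounded on $\{\tau>0\}$. Since $W_\tau\ge V_\tau^{-n}$, condition 2$^\circ$ gives
\begin{equation}\label{end}
\E\,Z_\tau^p\,G\big(|X_\tau|/Z_\tau,|Y_\tau|/Z_\tau\big)V_\tau^{-n}1_{\{\tau>0\}}\le\E B_\tau1_{\{\tau>0\}}\le Az_0^p\,\E W .
\end{equation}
The conditional H\"older inequality gives $\E|X_\tau|^pV_\tau^{-n}\le\E|X_\infty|^pW$. As $V_\infty^{-n}=W$, both claims follow from Fatou's lemma on letting $\tau\uparrow\infty$ and then $z_0\downarrow0$.
\end{proof}

\begin{remark}
The proof uses only that $|Y_0|\le|X_0|$ and that $\langle X\rangle-\langle Y\rangle$ is nondecreasing. So the upper bounds derived from the lemma hold whenever the real martingale $Y$ is differentially subordinate to $X$.
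\end{remark}

\begin{remark}\label{dual}
The map $X_\infty\mapsto Y_\infty$ is self-adjoint on $L^2$ and continuous from $L^1$ to convergence in probability. The dual of $L^p(W)\subset L^1$ is $L^{p'}(V)$, bounded variables are dense in both spaces, and $[V]_{A_{p'}}=[W]_{A_p}^{1/n}$. Therefore the best constants in \eqref{nonmax} for the pairs $(p,c)$ and $(p',c^{1/n})$ coincide.
\end{remark}

\section{Special functions}

\subsection{The function for Theorem \ref{main}}
Let $p>2$, $C=C(p,c)$ and $K=C+1$. We treat both inequalities at once by putting
$$L=K\ \text{ for \eqref{max}},\qquad L=C\ \text{ for \eqref{nonmax}},\qquad m=\frac{nL}{C-n}.$$
In both cases $m>n$ and $n<L\le pm/(m-n)$. Set $A=(2m+2L/K)^p$. Since $2m+2L/K=2m\cdot pC/(nK)$ and $1+L/m=C/n$, equation \eqref{defC} is equivalent to
\begin{equation}\label{cA}
cA=(2m)^n(2m+2L).
\end{equation}
Introduce the coordinates
$$\xi=Lx,\qquad\eta=1-L(1-y),\qquad a=\xi-\eta,\qquad b=\xi+\eta .$$
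For a parameter $\beta\ge2$ and a function $\phi$ on $[-\beta,2L+\beta-2]$, define
\begin{equation}\label{sharpf}
\lambda=2m+\psi,\qquad\psi=1-\beta^2+2\beta\xi+(\beta-b)\phi(a).
\end{equation}
This is \eqref{form} with $\rho=1+(\beta-1)/L$, $\alpha_1=2\beta L$, $\alpha_2=0$ and $\varphi(x-y)=L\phi(a)$. We take $N=\max\{y,(x+y)/\rho\}$. The set $\{N=1\}$ consists of the \emph{top} $\eta=1$ and the \emph{side} $b=\beta$.

Wherever $\phi(a)=\beta-a$, we have
\begin{equation}\label{quad}
\psi=1+\xi^2-\eta^2,\qquad\lambda^\flat=2m+1-\xi^2+\eta^2+2(L-1)\eta .
\end{equation}
At a point of the top where \eqref{quad} holds, \eqref{cA} gives, with $\sigma=\xi^2/(2m)$,
\begin{equation}\label{top}
\frac{\lambda^n\lambda^\flat}{cA}\ge(1+n\sigma)(1-\sigma)\ge1\qquad\text{provided }\sigma\le1-\frac1n .
\end{equation}
Also by \eqref{cA}, the inequality in 1$^\circ$ holds at any point where $\psi\ge L$.

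Next we rewrite 2$^\circ$. Put $\e=1/C<1/n$, $s=Kx$, and
\begin{align*}
&\text{for \eqref{max}:}&t&=1,&\omega&=1-n\e,&\delta&=\frac\psi2-1;\\
&\text{for \eqref{nonmax}:}&t&=(1+\e)y,&\omega&=\frac{1-n\e}{1+\e},&\delta&=(1+\e)^2\frac\psi2-1-\e .
\end{align*}
Then $\lambda=A^{1/p}(1+\omega\delta/p)$. We take $G=A\omega(t^p-s^p)/p$, which is of type (a) with $M=K$ in the first case, and of type (b) with $M=C$ in the second. Once $\lambda>0$, condition 2$^\circ$ becomes
\begin{equation}\label{maj}
F_\omega(\delta)\le\frac{s^p-t^p}p,\qquad\text{where }\ F_\omega(\delta)=\int_0^\delta\Big(1+\frac{\omega r}p\Big)^ndr\le\frac{e^{\omega\delta}-1}\omega .
\end{equation}
The function $F_\omega(\delta)$ increases in $\delta$. For $\delta\ge0$ it is increasing and convex in $\omega$.

Finally, put $\tau=(s^2-1)/2$ and $\zeta=C(t-1)\le1$. If $\psi=1+\xi^2-\eta^2$, then $\delta\le\tau$ in the case of \eqref{max}, while in the case of \eqref{nonmax}
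\begin{equation}\label{delta}
(1+\e)\eta=\e+\zeta,\qquad\delta=\tau-\e\zeta-\zeta^2/2 .
\end{equation}
Taylor's formula and $\e\zeta\le\e<1/n$ give
$$\frac{t^p-1}p\le\e\zeta+\frac{\kappa_n\zeta^2}2,\qquad\kappa_n=\frac2n\int_0^1(1-r)e^{r(1-1/n)}dr .$$
Here $\kappa_n\le e^{1-1/n}/n<1$ for $n>1$, and $\kappa_n\le2(e-2)/n<1/2$ for $n\ge3$. So \eqref{delta} implies
\begin{equation}\label{gap}
\frac{s^p-t^p}p-\delta\ge\Big(\frac{s^p-1}p-\tau\Big)+\frac{1-\kappa_n}2\,\zeta^2 .
\end{equation}

\subsection{The case $p\ge4$}
We take $\beta=2$. On the side we then have $0\le a\le2L$, $\lambda=2m+1+2a$ and $\lambda^\flat=2m-3+(L+1)\phi(a)$. There, 4$^\circ$ says that $\phi\ge\phi_0$, where
$$\phi_0(a)=\frac1{L+1}\bigg[(2m+2L)\Big(1+\frac{1+2a}{2m}\Big)^{-n}-2m+3\bigg].$$
This function is convex and decreasing. Define
$$\phi(a)=\begin{cases}2-a&\text{if }-2\le a\le3/2,\\ \max\{2-a,\ \phi_0(a),\ 0\}&\text{if }3/2<a\le2L.\end{cases}$$

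\begin{lemma}\label{side}
We have $\phi_0(2L)\le0$, and $\phi_0(a)\le1/(2a-1)$ for $a\ge3/2$.
\end{lemma}

\begin{proof}
Since $m\ge3$, we have $(1+6/m)(2m-3)\ge2m$. Since $n,L\ge3$, we have $(1+2L/m)^n\ge(1+L/m)(1+6/m)$. The first claim follows.

Put $u=2a-1\ge2$ and $P=1+u/2\ge2$. The second claim reads
$$2m-3+\frac{L+1}u\ge(2m+2L)(1+P/m)^{-n}.$$
Both sides are affine in $L$, so it suffices to consider $L=0$ and $L=pm/(m-n)$. For $L=0$ use $(1+P/m)^n\ge1+6/m$. For the other value, with $J=(3-1/u)/2$, the inequality becomes
\begin{equation}\label{mn}
(m-n)\Big(1-\frac Jm\Big)+\frac{n+1}{2u}\ge(m+1)\Big(1+\frac Pm\Big)^{-n}.
\end{equation}
We prove it for all $3\le n\le m$. The left side is affine in $n$ and the right side is convex, so only $n=m$ and $n=3$ matter. The case $n=m$ follows from the AM--GM inequality:
\begin{equation}\label{amgm}
(1+P/m)^m\ge(1+P/3)^3=(u+4+4)^3/216\ge2u .
\end{equation}

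Let $n=3$. We know \eqref{mn} at $m=3$, so it is enough to compare derivatives in $m$. With $g(m)=(m+1)(1+P/m)^{-3}$, we need $m^2(1-g'(m))\ge3J$. A computation gives
$$m^2(1-g'(m))=P^2\sigma^2\big(1+2\sigma+3(1-1/P)\sigma^2\big),\qquad\sigma=\frac m{m+P}.$$
This increases with $m$, so we may take $m=3$. Then $\sigma\le3/5$ and $g'(3)=\sigma^3(5-4\sigma)$, and the claim is $g'(3)\le\frac12+\frac1{6u}$. By \eqref{amgm}, $\frac1{6u}\ge\sigma^3/3$. It remains to note that $\sigma^3(14/3-4\sigma)$ increases on $[0,3/5]$ and equals $0.4896$ at $3/5$.
\end{proof}

\begin{lemma}
The function $\lambda$ satisfies 1$^\circ$, 3$^\circ$ and 4$^\circ$.
\end{lemma}

\begin{proof}
On the top we have $\xi\le1$ and $a\le0$, so \eqref{top} gives 4$^\circ$ there. At the corner $\xi=\eta=1$ this says $\phi_0(0)\le2$. By Lemma~\ref{side}, $\phi_0(3/2)\le1/2$, and hence $\phi_0\le2-a$ on $[0,3/2]$ by convexity. Thus $\phi=\max\{2-a,\phi_0,0\}$ on all of $[0,2L]$. This proves 4$^\circ$ on the side and shows that $\phi$ is convex and nonincreasing. Since $\phi(-2)=4$ and $\phi(2L)=0$, we get 3$^\circ$. Finally, a point with $N=1$ and $y\le x$ lies on the side and has $a\ge L-1$, so $\psi=1+2a\ge L$.
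\end{proof}

\begin{lemma}
The function $\lambda$ satisfies 2$^\circ$.
\end{lemma}

\begin{proof}
Since $\phi\ge0$, we have $\lambda\ge2m-3>0$. We claim that each point of $D$ satisfies one of the conditions
\begin{itemize}
\item[(I)] $\xi\le7/4$ and $\psi\le1+\xi^2-\max\{\eta,0\}^2$;
\item[(II)] $\xi\ge5/4$, $\eta\le1/4$ and $\psi\le4\xi-5/2$.
\end{itemize}
If $a\le3/2$, then (I) follows from \eqref{quad} and $b\le2$. If $a>3/2$, then $\eta\le1/4$, and $\phi(a)\le1/(2a-1)$ by Lemma~\ref{side}. As $2-b=2+a-2\xi$, we obtain
$$\psi\le4\xi-\frac52+\frac{5/2-2\xi}{2a-1}.$$
For $\xi\ge5/4$ this gives (II). For $\xi<5/4$ it gives $\psi\le3\xi-5/4\le1+\xi^2$; also $\eta=\xi-a<0$, so (I) holds.

\smallskip
\emph{Proof of \eqref{maj} under} (I). We use $(s^p-1)/p\ge(s^4-1)/4=\tau+\tau^2$. We also use that $e^r-1-r$ is at most $r^2$ for $r\le3/2$, and at most $r^2/2$ for $r\le0$.

In the case of \eqref{max}, we have $\delta\le\tau\le33/32$. Hence $F_\omega(\delta)\le\tau+\omega\tau^2\le\tau+\tau^2$, as required.

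In the case of \eqref{nonmax}, increasing $\psi$ or $t$ makes \eqref{maj} harder. So we may assume $\eta\ge0$ and $\psi=1+\xi^2-\eta^2$. Then \eqref{delta} holds with $|\zeta|\le1$, and by \eqref{gap} it suffices to show
$$F_\omega(\delta)-\delta\le\tau^2+\zeta^2/4 .$$
Note that $\omega(1+2\e)^2\le(1-3\e)(1+2\e)^2/(1+\e)\le1$. If $\delta\le0$, then
$$F_\omega(\delta)-\delta\le\frac\omega2\Big(|\tau|+\frac{1+2\e}2|\zeta|\Big)^2\le\tau^2+\frac{\zeta^2}4 .$$
If $\delta>0$, then $\psi\le65/16$ gives $\omega\delta\le(1-3\e)(33+65\e)/32\le33/32$. Therefore
$$F_\omega(\delta)-\delta\le\omega(|\tau|+\e|\zeta|)^2\le\omega(1+4\e^2)\Big(\tau^2+\frac{\zeta^2}4\Big)\le\tau^2+\frac{\zeta^2}4 .$$

\smallskip
\emph{Proof of \eqref{maj} under} (II). We have $\frac34(7/12)^{4/3}+\frac14\,2^{4/3}<\frac7{16}\cdot0.84+0.63<1$. So H\"older's inequality gives $\frac34\cdot\frac7{12}+\frac14\cdot2r\le((3+r^p)/4)^{1/p}$ for $r\ge0$. Consequently,
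\begin{equation}\label{line}
F_1(2r-9/4)\le F_{p/4}(2r-9/4)\le\frac{r^p-1}p\qquad\text{for }r\ge5/4 .
\end{equation}
In the case of \eqref{max}, we have $\delta\le2s-9/4$, and we are done.

In the case of \eqref{nonmax}, put $r=s-5\e/8\ge5/4$ and $d=2r-9/4>0$. Then $\delta\le(1+\e)d$. By convexity of $F$ in its lower index, and since $(1+\e)(1-n\e)\le1$,
$$F_\omega(\delta)\le(1+\e)F_{1-n\e}(d)\le(1+\e)\big[d+(1-n\e)(F_1(d)-d)\big]\le F_1(d)+\e d .$$
Furthermore, $\eta\le1/4$ gives $t\le1+\e/4$, so $(t^p-1)/p\le\e/2$. Also $(s^p-r^p)/p\ge\frac58\e r^3$. In view of \eqref{line}, it remains to check that $2r-7/4\le\frac58r^3$ for $r\ge5/4$. This holds at $r=5/4$, and the right side grows faster from there on.
\end{proof}

Lemma~\ref{method} now gives \eqref{nonmax} and \eqref{max} for $p\ge4$.

\subsection{The case $2<p<4$ with $c$ close to $1$}
Take $\phi(a)=\beta-a$ throughout, so that \eqref{quad} holds on $D$ and 3$^\circ$ is clear. We fix a large $\beta$ depending only on $p$, and then let $c\downarrow1$. In this limit $C\to n$, $m\to\infty$ and $\omega\to0$. We may assume $L\le4$, so that $|\eta|\le3$ and $\xi\le\beta+3$ on $D$. In particular, $\lambda>0$ eventually.

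On the top, 4$^\circ$ follows from \eqref{top}. On the side we have $\xi\ge\beta-1$, and
$$(2m)^{-n}\lambda^n\lambda^\flat-2m=(n-1)(\xi^2-\eta^2)+p+2(L-1)\eta+o(1)$$
uniformly. For large $\beta$ this exceeds $2L$, which is 4$^\circ$. If $N=1$ and $y\le x$, then either $\eta=1$ and $\psi=\xi^2\ge L^2$, or $\psi\ge(\beta-1)^2-8$. In both cases $\psi\ge L$, which gives 1$^\circ$.

Finally, $s$ stays bounded and $(1+2\tau)^{p/2}$ is strictly convex. Hence $(s^p-1)/p-\tau\ge\kappa\tau^2$ with $\kappa>0$ independent of $c$. Since $F_\omega(\delta)=\delta+O(\omega\delta^2)$, the bound \eqref{maj} follows for small $\omega$. For \eqref{max} we use $\delta\le\tau$. For \eqref{nonmax} we use \eqref{gap} and $\delta^2=O(\tau^2+\zeta^2)$. This completes the proof of the upper bounds in Theorem~\ref{main}.

\subsection{The function for \eqref{three}}
Let $1<p<\infty$ and $c=[W]_{A_p}$. Put $j=2$ in the continuous case and $j=1$ in the general case. Define
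$$\theta=1-\frac1{p^*},\qquad\kappa=(1+j)^{1/(p^*-1)},\qquad\alpha_2=\frac{\theta c^{-1/p}}\kappa,\qquad\mu=\alpha_2^{1-p^*}.$$
Then $\alpha_2<1$, $\mu\ge1+j$, and $\min\{\mu\alpha_2^n,\alpha_2\mu^n\}=1$. In \eqref{form} take $\rho=1$, $\alpha_0=0$, $\alpha_1=\alpha_2+2(\mu-\alpha_2)/j$, and
$$\varphi=\min\{\ell,\mu\}^{-n},\qquad\ell(a)=\bar\alpha+\frac{\alpha_1-\alpha_2}2\,a,\qquad\bar\alpha=\frac{\alpha_1+\alpha_2}2 .$$
Let $N=x+y$ and $A=1/c$. Condition 3$^\circ$ holds because $\varphi(-1)=\alpha_2^{-n}\le\mu\le\alpha_1$ and $\varphi(1)=\mu^{-n}\le\alpha_2$. On $x+y=1$ we have $\lambda=\ell(x-y)$ and $\lambda^\flat=\varphi(x-y)$. This gives 4$^\circ$, and also 1$^\circ$, since $\bar\alpha\ge\mu/j\ge1$.

\begin{lemma}\label{size}
On $D$ we have $0<\lambda\le\alpha_1x+\kappa\alpha_2$.
\end{lemma}

\begin{proof}
Positivity is clear. For $0<\sigma\le1$ and $r\ge0$,
\begin{equation}\label{hol}
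1-r+j^\sigma r^{1-\sigma}\le(1+j)^\sigma .
\end{equation}
Indeed, for $r\le1$ this follows from H\"older's inequality. For $r\ge1$ the left side decreases, because $2^\sigma(1-\sigma)\le1$.

With $h=1-x-y$, it suffices to show that $\alpha_2(1-h)+h\varphi\le\kappa\alpha_2$. If $\ell\ge\mu$, then $\varphi\le\alpha_2$ and we are done. Otherwise $\varphi=\ell^{-n}$, where
$$\ell=\alpha_1x+\alpha_2y+\bar\alpha h\ge\alpha_2+(\mu-\alpha_2)h/j\ge\mu h/j .$$
If $n\le1$, then $h\varphi\le\alpha_2j^nh^{1-n}$, and we apply \eqref{hol} with $\sigma=n$, $r=h$. If $n>1$, put $u=\alpha_2/\ell\le1$. Then
$$h\varphi=\mu hu^n\le\big(\alpha_2h+j(\ell-\alpha_2)\big)u^n\le\alpha_2h+j\alpha_2(u^{n-1}-u^n),$$
and we apply \eqref{hol} with $\sigma=1/n$, $r=ju^n$.
\end{proof}

Put $M=p^*c^{1/p}\alpha_1$. The lemma says that $\lambda\le c^{-1/p}(\theta+(1-\theta)Mx)$. By convexity, 2$^\circ$ holds with $G=A(1-\theta)(1-M^px^p)$. Moreover, $\alpha_1\le2\mu/j$ gives
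$$M\le\frac{2(1+j)}j\,\gamma_p\,c^{\max\{1,1/n\}} .$$
For $j=2$, Lemma~\ref{method} yields \eqref{three}.

For general filtrations take $j=1$, so that $\bar\alpha=\mu\ge\varphi$. By the usual approximation of stochastic integrals by elementary ones and Fatou's lemma, it suffices to treat a finite martingale $(f_k)$ ending at $X_\infty$ and its transform $(g_k)$. A multiplier with values in $[-1,1]$ can be written as $\sum_{i\ge1}2^{-i}H^{(i)}$ with predictable signs $H^{(i)}$, so we may assume that $dg_k=\pm df_k$. Both reductions are Burkholder's \cite{Bu1}.

Formula \eqref{form} defines $\Lambda(x,y,z)$ on the larger set $\big||x|-|y|\big|\le z$. We need two facts about this extension.

First, $\Lambda(\cdot,\cdot,z)$ is convex on every line of slope $\pm1$ that meets $\{|x|+|y|\le z\}$. By symmetry, consider $x+y=b$ with $0\le b\le z$. On the part where $x,y\ge0$, the function is convex because $\varphi$ is. On the two other parts it is affine, since $|x|-|y|$ is constant there. The corners at the axes are convex by \eqref{axes}. (For $b=0$ use $2\varphi(0)\le\alpha_1+\alpha_2$.)

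Second, if $\big||x|-|y|\big|\le z\le z'=|x|+|y|$, then $\Lambda(x,y,z)\ge0$ and
\begin{equation}\label{jump}
\Lambda(x,y,z')^p-\Lambda(x,y,z)^p\ge z'^p-z^p .
\end{equation}
To see this, let $z=1$, $z'=1+s$, and evaluate $\ell$ and $\varphi$ at $|x|-|y|$. The two values of $\Lambda$ are $\ell+\mu s$ and $\ell+(\mu-\varphi)s$. Since $\mu-\varphi+\varphi r\ge\mu r$ for $r\in[0,1]$, the left side of \eqref{jump} equals
$$ps\varphi\int_0^1\big(\ell+(\mu-\varphi+\varphi r)s\big)^ndr\ge ps\int_0^1(1+rs)^ndr=(1+s)^p-1 .$$

Now let $Z_k=z_0\vee\max_{i\le k}(|f_i|+|g_i|)$. By \eqref{jump} and $AW_{k+1}\le V_{k+1}^{-n}$,
$$B(f_{k+1},g_{k+1},Z_{k+1},W_{k+1},V_{k+1})\le B(f_{k+1},g_{k+1},Z_k,W_{k+1},V_{k+1}).$$
By the first fact and Jensen's inequality, the conditional expectation of the right side is at most $B(f_k,g_k,Z_k,W_k,V_k)$. All terms are integrable, because $\E|f_k|^pW\le c\,\E|f_k|^pV_k^{-n}\le c\,\E|X_\infty|^pW$. Hence \eqref{end} holds at the final time, and we obtain \eqref{three} with $4\gamma_p$.

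\subsection{The function for \eqref{L2}}
Let $p=2$ and $c=[W]_{A_2}$. Take $A=16$ and
$$D=\Big\{x,y\ge0:\ x+y\le1,\ x\le\frac12,\ y\le1-\frac1{6c}\Big\}.$$
With $\sigma=(1+x-y)/2$, put
$$\lambda=16cx+(1-x-y)\varphi,\qquad\varphi=\begin{cases}16c(1-3c\sigma)&\text{if }0\le\sigma\le1/(4c),\\ 1/\sigma&\text{if }1/(4c)\le\sigma\le1/4,\\ \frac{16}3(1-\sigma)&\text{if }1/4\le\sigma\le1 .\end{cases}$$
Condition 3$^\circ$ and the positivity of $\lambda$ are immediate. In the first and the third region we have, respectively,
$$\lambda=16c(1-y)+24c^2\big(x^2-(1-y)^2\big),\qquad\lambda=16cx+\tfrac83\big((1-x)^2-y^2\big).$$
We check the three edges of $\{N=1\}$.
\begin{itemize}
\item On $y=1-1/(6c)$ we have $\lambda\ge2$ and $\lambda^\flat=8c+\frac23-24c^2x^2\ge8c$.
\item On $x+y=1$ we have $x=\sigma\in[1/(6c),1/2]$, so $\lambda=16c\sigma$ and $\lambda^\flat=\varphi\ge1/\sigma$.
\item On $x=1/2$ we have $\lambda\ge8c$ and $\lambda^\flat=\frac83(1-x^2+y^2)\ge2$.
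\end{itemize}
This proves 4$^\circ$, and the last line also proves 1$^\circ$.

Write $\xi=16cx$. Since $x\le\sigma$ and $1-x-y\le2\sigma$, in the three regions $\lambda$ is at most
$$\tfrac83+\tfrac38\xi,\qquad2+\xi,\qquad\tfrac83(1-y^2)+\xi,$$
respectively. In each case the Schwarz inequality gives $\lambda^2\le16-8y^2+2\xi^2$. This is 2$^\circ$ with $G=8(y^2-64c^2x^2)$, so \eqref{L2} holds with $c_2=8$.

\section{Lower bounds}

We now prove Theorem~\ref{fail}. Its first assertion contains the sharpness in Theorem~\ref{main}. With Remark~\ref{dual} and $C(p,c)/c\to\gamma_p$ for $p\ge2$, it also gives the lower bounds in Theorem~\ref{allp}. The argument combines Burkholder's zigzag martingales \cite{Bu1,Bu3} with the tangent line geometry of $\mathcal D_c$ used by Vasyunin \cite{Va} and Os\k{e}kowski \cite{O1,O2}.

Fix $p\ge2$ and $c>1$, and let $C=C(p,c)$, $K=C+1$. Call a segment in $\R^2\times\mathcal D_c$ \emph{admissible} if $dy=\pm dx$ along it. Consider finite martingales $(f_k,g_k,w_k,v_k)$ with a deterministic start, in which each step splits the current point into the endpoints of an admissible segment, and which end on $wv^n=1$. Such a martingale can start from any point, since every point of $\mathcal D_c$ lies on a chord of the curve $wv^n=1$ contained in $\mathcal D_c$.

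Decide the $k$-th step by the Brownian increment over $[k-1,k]$, and take conditional expectations. If $|f_0|=|g_0|$, this produces $X$, $Y$, $W$ as in the Introduction, with $[W]_{A_p}\le c$.

Suppose that \eqref{nonmax} holds with a constant $M$ in place of $C$. Let
$$\B(x,y,w,v)=\sup\E\big(|g_\infty|^p-M^p|f_\infty|^p\big)w_\infty,$$
the supremum being over all such martingales starting at $(x,y,w,v)$. By concatenation, $\B$ is concave along admissible segments. Since $\B>-\infty$ everywhere and $\B\le0$ when $|x|=|y|$, it follows that $\B$ is finite, and continuous in $(x,y)$. It is even in $x$, and for $r,q>0$
\begin{equation}\label{hom}
\B(rx,ry,qw,q^{-1/n}v)=r^pq\,\B(x,y,w,v).
\end{equation}
For $Q=(w,v)$ write $Q^q=(qw,q^{-1/n}v)$. By \eqref{defC}, the point
$$T=(w_T,v_T)=\Big(\frac Kp,\frac{nK}{pC}\Big)$$
lies on the curve $wv^n=c$. The tangent there is $w+Cv=K$, which passes through $(1,1)$. Put $Q_\theta=(w_\theta,v_\theta)=(1-\theta)(1,1)+\theta T$, and define $\Gamma$ by $\B(0,1,T)=\Gamma w_T$.

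\begin{lemma}\label{tangent}
For $0\le\theta<1$ and $u\in\R$ we have $\B(u,1-u,Q_\theta)\le\Gamma(w_\theta-Ku)$.
\end{lemma}

\begin{proof}
For small $\delta>0$, let $P$ be the intersection of the tangents at $T$ and at $T^{1+\delta}$. Its first coordinate is $w_T(1+\delta/2)+o(\delta)$. Split $(0,1,T)$ into
$$(u,1-u,Q_\theta)\qquad\text{and}\qquad(-k,1+k,P).$$
Then split the latter point into
$$(-u',1+2k-u',Q_\theta^{1+\delta})\qquad\text{and}\qquad(0,1+2k,T^{1+\delta}).$$
The numbers $k$ and $u'$ are determined by the martingale property, and both segments are admissible. In each splitting the first point has probability $\pi+o(\delta)$, where $\pi=w_T\delta/(2(w_T-w_\theta))$. Hence $k=\pi u+o(\delta)$ and $u'\to u$. Concavity and \eqref{hom} give
\begin{equation}\label{cycle}
\Gamma w_T\ge2\pi\B(u,1-u,Q_\theta)+(1-2\pi+\delta+2p\pi u)\Gamma w_T+o(\delta).
\end{equation}
Divide by $2\pi$ and let $\delta\to0$.
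\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
\emph{Step 1: the constants cannot be lowered.} The lemma with $\theta=0$ gives
\begin{equation}\label{g}
g(u):=(1-u)^p-M^pu^p\le\Gamma(1-Ku),\qquad0\le u\le1 .
\end{equation}
Taking $u=1/K$, we get $M\ge C$.

If instead \eqref{max} holds with a constant $M$, define $\B$ with $\max_k|g_k|$ in place of $|g_\infty|$. This function is again concave, finite and homogeneous. Run the two splittings with $\theta=0$ and $u=1/K$, and stop upon reaching $wv^n=1$. The stopped paths have $\max_k|g_k|\ge1$. So \eqref{cycle} holds with $1-(M/K)^p$ in place of $\B(u,1-u,Q_0)$. The coefficient of $\Gamma w_T$ on its right side equals $1$, and therefore $M\ge K$.

\smallskip
\emph{Step 2: a minorant of $\B$.} Suppose that \eqref{nonmax} holds with $M=C$. Then \eqref{g} is an equality at $u_0=1/K$. Hence
$$\Gamma=-\frac{g'(u_0)}K=p\Big(\frac CK\Big)^n>0,\qquad g''(u_0)=-\frac{\Gamma nK^2(C-1)}C .$$
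Near $(w,v)=(1,1)$ we can use smooth coordinates $(q,\theta)$ given by $(w,v)=Q_\theta^q$. Explicitly,
\begin{equation}\label{coord}
w=q\Big(1+\frac{C-n}p\theta\Big),\qquad v=q^{-1/n}\Big(1-\frac{C-n}{pC}\theta\Big).
\end{equation}
Put $r=x+y$ and $u=x/(r(1-\theta))$, and define, near $P_0=(u_0,1-u_0,1,1)$,
$$\underline\B=qr^p\big[\theta\Gamma w_T+(1-\theta)g(u)\big].$$
For $\theta\ge0$ we have $\underline\B\le\B$, by splitting $(x,y,w,v)$ into $(0,r,T^q)$ and $(ru,r-ru,Q_0^q)$. By Lemma~\ref{tangent}, equality holds at the points where $q=r=1$ and $u=u_0$. For small $\theta>0$ these are interior points of $\R^2\times\mathcal D_c$. Since $\B$ is concave, the second derivative of $\underline\B$ at these points is nonpositive in every direction with $dx=dy$. Letting $\theta\downarrow0$, we see that the same is true at $P_0$.

\smallskip
\emph{Step 3: the second derivative at $P_0$.} Move along a line through $P_0$ with $x'=y'=1/2$. The values of $q'$ and $\theta'$ at $P_0$ can be chosen freely. From \eqref{coord} and $w''=v''=0$ we get
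$$pw'=pq'+(C-n)\theta',\qquad q''=2q'\theta'+\frac{pC}{n(C-n)}q'^2 .$$
Also $u'=\zeta/(2K)$, where $\zeta=C-1+2\theta'$. Expanding $g$ at $u_0$ shows that, up to third-order terms,
$$\underline\B=\Gamma(r^pw-Kr^nxq)+\tfrac12g''(u_0)(u-u_0)^2 .$$
Therefore
\begin{align*}
\frac{\underline\B''}\Gamma&=pn+2pw'-\big[n(n-1)+q''+2nq'+Kn+Kq'\big]-\frac{n(C-1)}{4C}\zeta^2\\
&=-C(C-1)+\zeta(C-n-q')-\frac{pC}{n(C-n)}q'^2-\frac{n(C-1)}{4C}\zeta^2 .
\end{align*}
Maximizing over $q'$ and then over $\zeta$ gives the value
$$\frac{pC(C-n)^2}{n(nC-1)}-C(C-1).$$
Under \eqref{cond} this is positive, which contradicts Step 2.

For $p=2$, condition \eqref{cond} reads $2(C-1)^2>(C-1)^2$. For large $c$ it holds whenever $p>(p-1)^2$, which for $p\ge2$ means $p<(3+\sqrt5)/2$.
\end{proof}

\begin{remark}\label{sup}
In \cite{BBO} the norm of a martingale is $\sup_t\|X_t\|_{L^p(W)}$. Our upper bounds carry over to this convention by stopping $X$ at time $t$. So do the lower bounds. Given an example as above, start it from $(0,0)$ by a symmetric splitting into $\pm(f_0,g_0)$. Then run it within one of $k$ disjoint time intervals, chosen uniformly at random. The terminal norms are unchanged, and $\sup_t\E|X_t|^pW\le\E|X_\infty|^pW+O(1/k)$.
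\end{remark}

\end{document}
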